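\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}

\title[Self-dual polygons in all dimensions]{Self-Dual Polygons in All Dimensions\\ via Traces and Total Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the dimension of the moduli space of $m$-self-dual $n$-gons in projective $k$-space for all $m$, $n$ and $k$. It was known for the plane, by work of Fuchs and Tabachnikov, and for special values of $m$ and $n$, by work of Chavez-Caliz. We realize projective duality as an automorphism of finite order and compute its character on tangent spaces. This also gives the dimension of every component. Using total positivity, we then show that the convex self-dual polygons form an open cell of the full dimension.
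\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix integers $k\ge1$ and $n\ge k+2$. An \emph{$n$-gon} in $\PP^k=\PP^k(\CC)$ is an $n$-periodic sequence of points $p=(p_i)_{i\in\ZZ}$, any $k+1$ consecutive of which span $\PP^k$. For $x\in\ZZ+\frac{k+1}{2}$, let $H_x$ be the hyperplane through the $k$ consecutive vertices whose indices are centered at $x$. These hyperplanes are the vertices of the \emph{dual polygon}. Given an integer $m\equiv k+1 \pmod 2$, the polygon is \emph{$m$-self-dual} if some projective isomorphism $\PP^k\to(\PP^k)^*$ takes $p_i$ to $H_{i+m/2}$ for all $i$. Only the class of $m$ modulo $2n$ matters.

Call a polygon \emph{rigid} if the identity is the only projective transformation fixing all its vertices. This holds as soon as some $k+2$ vertices are in general position, and it always holds when $\gcd(n,k+1)=1$. Let $\M_{m,n,k}$ be the space of rigid $m$-self-dual $n$-gons modulo projective equivalence.

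\begin{problem}\label{prob:main}
Determine the dimension of $\M_{m,n,k}$ for all $m$, $n$ and $k$.
\end{problem}

This problem comes from Arnold's request for a description of all projectively self-dual curves~\cite[Problem 1994-17]{Arnold}. Fuchs and Tabachnikov~\cite{FT} introduced self-dual polygons as a discrete version of that question and settled the planar case. For $k=2$ and odd $m$ with $1\le m\le n$, the dimension is $n-3$ if $m=n$, it is $m-3$ if $n=2m$, and it is $\gcd(m,n)-1$ otherwise. Chavez-Caliz~\cite{CC} took up Problem~\ref{prob:main} in higher dimensions. She gave a construction of self-dual polygons and found the dimension in particular cases of $m$ and $n$. We are not aware of a general answer in the literature, and our main result supplies one.

Throughout the paper we put
\[
e:=\gcd(m,n),\qquad N:=n/e,\qquad
\varepsilon:=\begin{cases}1&\text{if $m/e$ is even,}\\0&\text{if $m/e$ is odd.}\end{cases}
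\]
If $\varepsilon=1$, then both $k$ and $N$ are odd.

\begin{thm}\label{thm:main}
Let $\nu:=\lfloor N/2\rfloor$ if $k$ is odd and $\varepsilon=0$, and let $\nu:=\lfloor N/2\rfloor+1$ otherwise. Then
\begin{equation}\label{eq:main}
\dim\M_{m,n,k}=\frac{e(k+\varepsilon)}{2}-\sum_{i=0}^{\lfloor (k-1)/2\rfloor}\left(1+2\Big\lfloor\frac iN\Big\rfloor+2\Big\lfloor\frac{i+\nu}{N}\Big\rfloor\right).
\end{equation}
\end{thm}

\begin{example}
For $k=2$, formula~\eqref{eq:main} gives $e-3$ when $N\le2$ and $e-1$ when $N\ge3$, in agreement with~\cite{FT}. For polygons in $\PP^3$ it gives the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
&N=1&N=2&N=3&N\ge4\\\hline
\varepsilon=0&\frac32e-6&\frac32e-4&\frac32e-2&\frac32e-2\\
\varepsilon=1&2e-10&\text{(does not occur)}&2e-4&2e-2
\end{array}
\]
\end{example}

The space $\M_{m,n,k}$ need not be equidimensional. We split it into finitely many strata and find the dimension of every component of each one (Theorem~\ref{thm:strata}). When $\gcd(n,k+1)=1$ we also determine which strata are nonempty (Theorem~\ref{thm:exist}).

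Over the real numbers there is a distinguished part of the moduli space, whose topology we can describe completely. A polygon in $\RR\PP^k$ is \emph{convex} if $p_1,\dots,p_n$ can be lifted to the columns of a $(k+1)\times n$ matrix with all maximal minors positive.

\begin{thm}\label{thm:convex}
The projective classes of convex $m$-self-dual $n$-gons in $\RR\PP^k$ form a manifold diffeomorphic to $\RR^D$, where $D$ is the right side of~\eqref{eq:main}.
\end{thm}

Here is the idea of the proofs. As in~\cite{FT,CC}, we encode a self-duality by a bilinear form $b$. To count parameters directly, one would have to prove that the resulting equations on the vertices are independent. Instead, we regard their solutions as the fixed points of an automorphism $\theta$ of the variety of all polygons. This automorphism has finite order, so its fixed locus is smooth, and the dimension of that locus is the average of the traces of the powers of $\theta$ on a tangent space. At most two of these traces are nonzero. What remains is to minimize the dimension of the isometry group of $b$, and the optimum is attained at the regular polygon. For Theorem~\ref{thm:convex} we construct a convex function that is invariant under duality and has the regular polygon as its only critical point.

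Section~\ref{sec:background} collects the facts we need about dual polygons and bilinear forms. Section~\ref{sec:trace} contains the trace computation and the proof of Theorem~\ref{thm:main}, followed by an extension of Clebsch's theorem on pentagons. Section~\ref{sec:convex} treats convex polygons, and Section~\ref{sec:future} lists some remaining questions.

\begin{remark}
The dimension~\eqref{eq:main} is attained near a polygon whose vertices are in general position. So Theorem~\ref{thm:main} is unchanged if one requires general position, or excludes polygons that traverse a shorter polygon several times. We do not consider non-rigid polygons, whose vertices lie on a union of two disjoint proper subspaces.
\end{remark}

\begin{remark}
Fixed loci of cyclic shifts on Grassmannians, without duality, were studied by Karp~\cite{Karp} and Fraser~\cite{Fraser}. Spaces of flag configurations twisted by an outer automorphism occur in the work of Boalch and Yamakawa~\cite{BY}. Our arguments are independent of these papers. The use of an invariant convex function to control a fixed locus follows Kerckhoff's solution of the Nielsen realization problem~\cite{Kerckhoff}.
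\end{remark}

\section{Geometric background}\label{sec:background}

\subsection{Polygons and their duals}

Put $d:=k+1$ and $V:=\CC^d$. Let $X\subset\PP(V)^n$ be the open subvariety of all $n$-gons. It is smooth of dimension $nk$. We write $v_i$ for a vector representing $p_i$, and identify $H_x$ with
\[
\operatorname{span}\{v_j: |j-x|<d/2\}.
\]

Let $\xi_x$ be a covector with kernel $H_x$. It does not vanish on $v_{x\pm d/2}$. Hence the matrix
\begin{equation}\label{eq:triangular}
\big(\xi_{x+s}(v_{x-d/2+t})\big)_{0\le s,t\le d-1}
\end{equation}
is triangular with nonzero diagonal. So any $d$ consecutive covectors $\xi_x$ are independent, and the dual of a polygon is again a polygon. In particular, the $k$ hyperplanes $H_x$ with $|x-j|<d/2$ meet exactly in $p_j$.

The group $\mathrm{PGL}(V)$ acts freely on the open set of rigid polygons. The dimension of a space of orbits means the dimension of the union of those orbits minus $d^2-1$.

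\begin{lemma}\label{lem:rigid}
If $\gcd(n,d)=1$, then every $n$-gon is rigid.
\end{lemma}

\begin{proof}
A non-scalar linear map fixing all vertices is diagonalizable and has an eigenspace of dimension $c$ with $0<c<d$. Any $d$ consecutive vertices form an eigenbasis, so exactly $c$ of them lie in this eigenspace. It therefore contains exactly $nc/d$ of $p_1,\dots,p_n$, which is not an integer.
\end{proof}

\subsection{Bilinear forms}

Let $b$ be a nondegenerate bilinear form on $V$. Define $G\in\mathrm{GL}(V)$ by
\[
b(x,y)=b(y,Gx).
\]
Applying this twice shows that $G$ preserves $b$. The isometry group $O(b)$ commutes with $G$.

Suppose that $G^N$ is a scalar $\eta$. Then $\eta=\pm1$, and $V$ is the direct sum of the eigenspaces $V_\lambda$ of $G$. We have $b(V_\lambda,V_\mu)=0$ unless $\lambda\mu=1$. The form is symmetric on $V_1$ and skew-symmetric on $V_{-1}$. For $\lambda\ne\pm1$ its restriction to $V_\lambda\times V_{1/\lambda}$ is a perfect pairing, which determines its restriction to $V_{1/\lambda}\times V_\lambda$. Thus $b$ is determined up to a change of basis by the numbers $a_\lambda:=\dim V_\lambda$. This is a special case of the classical classification of bilinear forms.

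\begin{definition}
A \emph{type} of sign $\eta\in\{\pm1\}$ is a family $a=(a_\lambda)$ of nonnegative integers, supported on the roots of $\lambda^N=\eta$, such that $\sum a_\lambda=d$, $a_\lambda=a_{1/\lambda}$, and $a_{-1}$ is even.
\end{definition}

If $b$ has type $a$, then
\[
O(b)\cong O(a_1)\times\mathrm{Sp}(a_{-1})\times\prod_{\{\lambda,1/\lambda\}}\mathrm{GL}(a_\lambda),
\]
where the product runs over unordered pairs with $\lambda\neq\pm1$. The dimension of this group is
\begin{equation}\label{eq:z}
z(a):=\binom{a_1}{2}+\binom{a_{-1}+1}{2}+\sum_{\{\lambda,1/\lambda\}}a_\lambda^2 .
\end{equation}

\subsection{Homogeneous polygons}

Let $X_b\subset X$ be the set of polygons satisfying
\begin{equation}\label{eq:selfdual}
b(v_i,v_j)=0\qquad\text{whenever }|j-i-m/2|<d/2 .
\end{equation}
A polygon is $m$-self-dual exactly when it lies in $X_b$ for some nondegenerate $b$. If it is rigid, then $b$ is unique up to a scalar.

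\begin{lemma}\label{lem:homogeneous}
Let $S$ be a set of $d$ nonzero complex numbers that is closed under inversion and whose elements all have the same $n$th power. Put $f(t):=\prod_{\zeta\in S}(t-\zeta)$. Then the vectors $v_j:=(\zeta^j)_{\zeta\in S}$ define a polygon in $X_b$, for a form $b$ whose operator $G$ is diagonal with entries $-f(0)\zeta^m$.
\end{lemma}

\begin{proof}
The points $p_j$ are $n$-periodic, and $d$ consecutive vectors are independent by the Vandermonde determinant. Set
\[
b(x,y):=\sum_{\zeta\in S}\beta_\zeta\,x_{1/\zeta}\,y_\zeta,
\qquad \beta_\zeta:=\frac{\zeta^{(d-m)/2-1}}{f'(\zeta)}.
\]
Then~\eqref{eq:selfdual} is the identity $\sum_\zeta \zeta^c/f'(\zeta)=0$ for $0\le c\le d-2$. Since $S$ is closed under inversion, $f(t)=f(0)t^df(1/t)$, and so $f'(\zeta)=-f(0)\zeta^{d-2}f'(1/\zeta)$. The operator $G$ is diagonal with entries $\beta_{1/\zeta}/\beta_\zeta=-f(0)\zeta^m$.
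\end{proof}

The \emph{regular polygon} is the one obtained from
\[
S=\{\exp(2\pi\sqrt{-1}\,s/n): s=-k/2,\,-k/2+1,\dots,k/2\}.
\]
Its minor on the columns $1\le j_1<\dots<j_d\le n$ is a fixed nonzero constant times $\prod_{s<t}\sin(\pi(j_t-j_s)/n)$. So its vertices are in general position and it is rigid. Passing to real and imaginary parts shows that it is equivalent to a real convex polygon.

\begin{lemma}\label{lem:regular}
The type of the regular polygon has sign $\eta=(-1)^{k(N+m/e)}$. Its multiplicities $a_\lambda$, for $\lambda^N=\eta$, differ from one another by at most one.
\end{lemma}

\begin{proof}
Here $-f(0)=(-1)^k$ and $\zeta^n=(-1)^k$ for $\zeta\in S$, which gives the sign. The numbers $(-1)^k\zeta^m$ are $d$ consecutive terms of a geometric progression whose ratio is a primitive $N$th root of unity.
\end{proof}

\section{Duality as a cyclic action}\label{sec:trace}

\subsection{The duality automorphism and its traces}

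For a nondegenerate form $b$, define a morphism $\theta=\theta_{b,m}\colon X\to X$ by
\[
(\theta p)_i:=\{w\in V: b(w,H_{i+m/2})=0\}.
\]
Its fixed locus is $X_b$.

\begin{lemma}\label{lem:powers}
For $s\ge0$, put $b_s(x,y):=b(G^sx,y)$. Then
\[
(\theta^{2s}p)_i=G^{-s}p_{i+sm},\qquad \theta^{2s+1}=\theta_{b_s,(2s+1)m},
\]
and $b_s(x,y)=b_s(y,G^{2s+1}x)$.
\end{lemma}

\begin{proof}
Let $w_j$ represent $(\theta p)_j$. If $|j-i-m/2|<d/2$, then $v_{i+m}\in H_{j+m/2}$, so
\[
b(G^{-1}v_{i+m},w_j)=b(w_j,v_{i+m})=0.
\]
Hence $(\theta^2p)_i=G^{-1}p_{i+m}$, and the first formula follows by iteration. The second follows from $(\theta^{2s+1}p)_i=G^{-s}(\theta p)_{i+sm}$. Finally,
\[
b(G^sx,y)=b(y,G^{s+1}x)=b(G^sy,G^{2s+1}x).\qedhere
\]
\end{proof}

The next lemma is the key computation. It applies to any form and any shift, and hence to every odd power of $\theta$.

\begin{lemma}\label{lem:trace}
Let $p$ be a fixed point of $\theta=\theta_{b,m}$. If $m\not\equiv0\pmod{2n}$, then $\theta$ has trace $0$ on $T_pX$. If $m\equiv0\pmod{2n}$ and $G$ is the scalar $\eta$, then the trace is $-\eta n$.
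\end{lemma}

\begin{proof}
We have $T_pX=\bigoplus_{i=1}^nV/\CC v_i$, and we compute the trace of the $i$th diagonal block. The point $(\theta p)_i$ depends only on the vertices indexed by
\[
W:=\{j: |j-i-m/2|<d/2\}.
\]
This interval has fewer than $n$ elements. If none is congruent to $i$ modulo $n$, the block is zero. Otherwise we change $m$ by a multiple of $2n$, which does not change $\theta$, so that $i\in W$. Then $|m|<d$.

Choose $w\in V$ with $b(w,v_i)=1$ and $b(w,v_j)=0$ for $j\in W\setminus\{i\}$. If we replace $v_i$ by $v_i+tu$ and keep the other vertices fixed, then $(\theta p)_i$ moves to
\[
v_i-t\,b(v_i,u)\,w+O(t^2).
\]
So the block is $u\mapsto-b(v_i,u)w$, and its trace is $-b(v_i,w)$.

Suppose that $m>0$, and put $h:=(d-m)/2$. Then $0<h<d-h$ and $W=\{j:i-h<j<i+d-h\}$. The space
\[
U:=\{x\in V: b(x,v_j)=0\text{ for }i<j<i+d-h\}
\]
has dimension $h+1$. By~\eqref{eq:selfdual} it contains the independent vectors $v_i,\dots,v_{i+h}$, so they span it. Their indices lie in $W$ because $h<d-h$. Therefore $b(v_i,U)=0$. Since $w\in U$, the trace of the block is zero.

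If $m<0$, put $h:=(d+m)/2$. The same argument, using the conditions $b(x,v_j)=0$ for $i-d+h<j<i$, shows that $w$ lies in the span of $v_{i-h},\dots,v_i$. These indices lie in $W$, and the trace is again zero.

If $m=0$ and $G=\eta$, then $b(v_i,w)=\eta\,b(w,v_i)=\eta$. Each of the $n$ blocks then has trace $-\eta$.
\end{proof}

\subsection{The strata}

Let $p\in X_b$ be rigid. Lemma~\ref{lem:powers} gives $Gp_i=p_{i+m}$. So $G^N$ fixes every vertex and is a scalar. Thus $p$ has a well-defined type, and $\M_{m,n,k}$ is the disjoint union of finitely many strata $\M(a)$, one for each type $a$.

\begin{thm}\label{thm:strata}
Let $a$ be a type of sign $\eta$ such that $\M(a)$ is nonempty. Then $a_\lambda\le e$ for all $\lambda$, and every component of $\M(a)$ has dimension
\[
D(a):=\frac{e(k-\varepsilon\eta)}{2}-z(a).
\]
\end{thm}

\begin{proof}
Fix a form $b$ of type $a$ and a polygon $p\in X_b$. Every vertex is the image of one of $p_1,\dots,p_e$ under a power of $G$. So the projections of $v_1,\dots,v_e$ span each eigenspace, and $a_\lambda\le e$.

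By Lemma~\ref{lem:powers}, $\theta^{2N}$ is the identity on $X$. An automorphism of finite order of a complex manifold is linearizable near a fixed point. Hence $X_b$ is smooth, and
\[
\dim_pX_b=\dim(T_pX)^\theta=\frac1{2N}\sum_{r=0}^{2N-1}\operatorname{tr}(\theta^r\mid T_pX).
\]
The term $r=0$ is $nk$. For $r=2s$ with $0<s<N$, the differential of $\theta^r$ permutes the $n$ summands of $T_pX$ and preserves none of them, so its trace is zero.

For odd $r$, Lemmas~\ref{lem:powers} and~\ref{lem:trace} show that the trace vanishes unless $2n\mid rm$. Since $m/e$ is prime to $N$, this divisibility holds exactly when $r=N$ and $\varepsilon=1$. In that case the trace is $-\eta n$, because $G^N=\eta$. Therefore
\begin{equation}\label{eq:dimXb}
\dim_pX_b=\frac{nk-\varepsilon\eta n}{2N}=\frac{e(k-\varepsilon\eta)}2 .
\end{equation}

Every class in $\M(a)$ has a representative in $X_b$. A projective equivalence between two rigid polygons in $X_b$ preserves $b$ up to a scalar, so it is induced by an element of $O(b)$. Thus $\M(a)$ is the quotient of an open subset of $X_b$ by a free action of $O(b)/\{\pm1\}$. The theorem follows from~\eqref{eq:z} and~\eqref{eq:dimXb}.
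\end{proof}

\begin{thm}\label{thm:exist}
Suppose that $\gcd(n,d)=1$. Then $\M(a)$ is nonempty if and only if $a$ has sign $(-1)^k$ and $a_\lambda\le e$ for all $\lambda$.
\end{thm}

\begin{proof}
All polygons are rigid, by Lemma~\ref{lem:rigid}. The bound $a_\lambda\le e$ is necessary by Theorem~\ref{thm:strata}. The number $e$ is odd, because $m$ is odd if $d$ is odd, and $n$ is odd if $d$ is even. We use the map $\zeta\mapsto\zeta^m$ from the $n$th roots of unity onto the $N$th roots of unity. Its fibers have size $e$, and it commutes with inversion.

Let $d$ be odd. Then $a_1$ is odd, so every type has sign $1$. In the fiber over $1$, inversion pairs off all elements except $1$. If $N$ is even, then in the fiber over $-1$ it pairs off all elements except $-1$. So we can choose $S$ closed under inversion, with $1\in S$, $-1\notin S$, and exactly $a_\lambda$ elements over each $\lambda$. Then $f(0)=-1$, and Lemma~\ref{lem:homogeneous} gives a polygon of type $a$.

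Let $d$ be even. Then $n$ and $N$ are odd and $\varepsilon=1$. Suppose that a polygon has a type of sign $1$. By Lemma~\ref{lem:powers}, the form $b_{(N-1)/2}$ is symmetric and vanishes on $(v_i,v_j)$ for $|i-j|<d/2$. The spans of $d/2$ consecutive vertices are therefore maximal isotropic subspaces. Successive ones meet in codimension one, so they alternate between the two families of such subspaces. This is impossible for odd $n$.

For a type of sign $-1$, choose $S$ closed under inversion, with $1\notin S$ and exactly $a_\lambda$ elements over each $-\lambda$. This is possible because $a_{-1}$ is even and hence at most $e-1$. Now $f(0)=1$, and Lemma~\ref{lem:homogeneous} again gives a polygon of type $a$.
\end{proof}

\begin{example}
Take $k=4$, $n=21$ and $m=3$, so that $e=3$ and $N=7$. Three types have five simple eigenvalues, and they give strata of dimension $4$. Three types have $a_1=1$ and a pair of double eigenvalues, and three have $a_1=3$. These six give strata of dimension $2$. All nine strata are nonempty, and there are no others.
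\end{example}

\subsection{The largest stratum}

\begin{lemma}\label{lem:minimum}
Fix a sign $\eta$, with $\eta=1$ if $d$ is odd. Put
\[
\nu_\eta:=\begin{cases}
\lfloor N/2\rfloor+1&\text{if $d$ is odd, or if $N$ is odd and $\eta=-1$,}\\
\lfloor N/2\rfloor&\text{otherwise.}
\end{cases}
\]
Every type $a$ of sign $\eta$ satisfies
\begin{equation}\label{eq:minimum}
z(a)\ge\sum_{i=0}^{\lfloor d/2\rfloor-1}\left(1+2\Big\lfloor\frac iN\Big\rfloor+2\Big\lfloor\frac{i+\nu_\eta}{N}\Big\rfloor\right).
\end{equation}
Equality holds if the multiplicities $a_\lambda$, for $\lambda^N=\eta$, differ by at most one.
\end{lemma}

\begin{proof}
Note that $a_1\equiv d\pmod2$. Attach a sequence to each orbit of inversion on the roots of $\lambda^N=\eta$, as in the table below. The corresponding summand of~\eqref{eq:z} is the sum of the indicated number of initial terms.
\[
\begin{array}{l|l|c}
\text{orbit}&\text{sequence}&\text{number of terms}\\\hline
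\{\lambda,1/\lambda\},\ \lambda\ne\pm1&1,3,5,7,\dots&a_\lambda\\
\{-1\}&3,7,11,\dots&a_{-1}/2\\
\{1\},\ d\text{ even}&1,5,9,\dots&a_1/2\\
\{1\},\ d\text{ odd}&3,7,11,\dots&(a_1-1)/2
\end{array}
\]
Altogether $\lfloor d/2\rfloor$ terms are used. In the union of the sequences, each of $3,7,11,\dots$ occurs $\nu_\eta$ times and each of $1,5,9,\dots$ occurs $N-\nu_\eta$ times. So the right side of~\eqref{eq:minimum} is the sum of the $\lfloor d/2\rfloor$ smallest terms of the union. This proves the inequality.

If all multiplicities lie in $\{q,q+1\}$, the table shows that every term used is at most $2q+1$ and every term not used is at least $2q+1$. Hence equality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a^\circ$ be the type of the regular polygon and $\eta^\circ$ its sign. By Lemma~\ref{lem:regular}:
\begin{itemize}
\item if $k$ is even, then $\eta^\circ=1$;
\item if $k$ is odd and $\varepsilon=0$, then $\eta^\circ=(-1)^{N+1}$;
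\item if $\varepsilon=1$, then $\eta^\circ=-1$.
\end{itemize}
In each case $\nu_{\eta^\circ}=\nu$, and equality holds in~\eqref{eq:minimum} for $a^\circ$. So $D(a^\circ)$ is the right side of~\eqref{eq:main}. It remains to show that $D(a)\le D(a^\circ)$ whenever $\M(a)$ is nonempty. Let $\eta$ be the sign of $a$.

If $\varepsilon=0$, then $\nu_\eta\ge\nu$. The bound~\eqref{eq:minimum} is nondecreasing in $\nu_\eta$, so $z(a)\ge z(a^\circ)$, as required. If $\varepsilon=1$ and $\eta=-1$, the claim is immediate from Lemma~\ref{lem:minimum}.

Finally, let $\varepsilon=1$ and $\eta=1$. Then $N$ is odd, and $d$ and $a_1$ are even. So $a'_\lambda:=a_{-\lambda}$ is a type of sign $-1$, with $z(a')=z(a)+a_1$. Theorem~\ref{thm:strata} gives
\[
D(a')-D(a)=e-a_1\ge0,
\]
and Lemma~\ref{lem:minimum} gives $D(a')\le D(a^\circ)$.
\end{proof}

\subsection{Polygons with \texorpdfstring{$k+3$}{k+3} vertices}

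Clebsch's theorem says that a plane pentagon is projectively equivalent to the pentagon cut out by its diagonals. Chavez-Caliz~\cite{CC} conjectured that this theorem extends to pentagram maps in higher dimensions. We record one such extension. Its proof uses the relation between Gale duality and difference operators developed in~\cite{MOST}.

\begin{prop}\label{prop:clebsch}
Let $n=k+3$, let $p$ be an $n$-gon with vertices in general position, and let $c$ be prime to $n$. Let $K_i$ be the span of all vertices other than $p_{i-c},p_i,p_{i+c}$. Then some projective isomorphism takes $p_i$ to $K_i$ for every $i$.
\end{prop}

\begin{proof}
Embed $V^*$ in $\CC^n$ by $\xi\mapsto(\xi(v_j))_j$. Let $u_j$ be the image of the $j$th basis vector in $\CC^n/V^*\cong\CC^2$, with indices read modulo $n$. By general position, $[i,j]:=\det(u_i,u_j)\ne0$ for $i\ne j$. Define a symmetric matrix $A$ by
\[
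A_{i,i+c}=A_{i+c,i}=\frac1{[i,i+c]},\qquad
A_{ii}=-\frac{[i-c,i+c]}{[i-c,i]\,[i,i+c]},
\]
with all other entries zero. The linear relation among three plane vectors gives $\sum_jA_{ij}u_j=0$. So the rows and columns of $A$ lie in $V^*$, and $A_{ij}=b(v_i,v_j)$ for a symmetric form $b$ on $V$.

A vector in the kernel of $A$ is determined by its coordinates at $0$ and $c$. Hence $A$ has rank at least $n-2=d$, and $b$ is nondegenerate. The covector $b(v_i,\cdot)$ vanishes on $K_i$.
\end{proof}

For even $k$, take $c=k/2+1$. Then $K_i$ is spanned by the $p_j$ with $0<|j-i|\le k/2$. Intersecting $k$ consecutive hyperplanes $K_i$ gives the central dented pentagram map of Khesin and Soloviev~\cite{KS}. By Proposition~\ref{prop:clebsch}, the image of $p$ under this map is equivalent to the dual of $p$. By the case $c=1$, that dual is equivalent to $p$, up to a shift of indices. For $k=2$ this is Clebsch's theorem.

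\section{Convex polygons and total positivity}\label{sec:convex}

\subsection{Cluster coordinates}

Let $C$ be the space of projective classes of convex $n$-gons. If $n=d+1$, then $C$ is a point, and the case is trivial. So assume $n\ge d+2$.

For a $d$-subset $I\subset\{1,\dots,n\}$, let $\Delta_I$ be the corresponding minor of $(v_1,\dots,v_n)$. Let $\widetilde C$ be the space of real matrices with all $\Delta_I>0$, modulo $\mathrm{SL}_d(\RR)$. A rescaling of the columns that leaves all minors with a common sign must use scalars of a common sign. Hence $C$ is the quotient of $\widetilde C$ by positive rescalings of the columns. We use the following known results.

\begin{thm}[{Scott~\cite{Scott}, Lee--Schiffler~\cite{LS}, Marsh--Scott~\cite{MS}}]\label{thm:cluster}
There is a collection $\mathcal I$ of $d(n-d)+1$ subsets, containing the $n$ cyclic intervals, with the following properties.
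\begin{enumerate}
\item The functions $\log\Delta_I$, for $I\in\mathcal I$, give a diffeomorphism $\widetilde C\to\RR^{\mathcal I}$.
\item Every minor $\Delta_J$ is a Laurent polynomial with nonnegative coefficients in $(\Delta_I)_{I\in\mathcal I}$.
\item Every maximal minor of the twisted matrix is a nonzero Laurent polynomial with nonnegative coefficients in $(\Delta_I)_{I\in\mathcal I}$. Here the $i$th column of the twisted matrix is the covector $\pm\det(v_{i-k},\dots,v_{i-1},\cdot)$, with indices modulo $n$ and a suitable sign depending only on $i$ and $d$.
\end{enumerate}
\end{thm}

In the coordinates of (1), rescaling the columns acts by translation along a linear subspace $E_0$. We identify $C$ with the vector space $\RR^{\mathcal I}/E_0$.

The shift of indices acts on $C$, as one sees by putting $v_{i+n}:=(-1)^kv_i$. By (3), the dual of a convex polygon is convex. So $p\mapsto(H_{i+m/2})_i$ induces a smooth map $\sigma\colon C\to C$. It commutes with the shift, and its square is the shift by $m$. It is therefore a diffeomorphism of finite order. A projective equivalence between rigid real polygons is unique and hence real, so the fixed locus $C^\sigma$ is the space in Theorem~\ref{thm:convex}.

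\subsection{An invariant convex function}

Define
\[
\Phi:=\sum_{|J|=d}\log\Delta_J-\frac1n\binom nd\sum_{I\text{ a cyclic interval}}\log\Delta_I .
\]
Each column occurs in $\binom{n-1}{d-1}=\frac dn\binom nd$ subsets and in $d$ cyclic intervals. So $\Phi$ is a function on $C$, and it is invariant under the shift. The function
\[
\Psi:=\Phi+\Phi\circ\sigma
\]
is then invariant under both the shift and $\sigma$.

\begin{lemma}\label{lem:hessian}
The Hessian of $\Psi$ is positive definite everywhere on $C$.
\end{lemma}

\begin{proof}
The logarithm of a Laurent polynomial with nonnegative coefficients is convex in logarithmic coordinates. Its second derivative in a direction $u$ vanishes only if all its exponent vectors have the same pairing with $u$. By Theorem~\ref{thm:cluster}(2), $\Phi$ is convex. The triangular matrix~\eqref{eq:triangular} shows that the cyclic interval minors of the twisted matrix are Laurent monomials in the original cyclic interval minors. So $\Phi\circ\sigma$ is convex too, by Theorem~\ref{thm:cluster}(3).

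Suppose that the second derivative of $\Phi$ in the direction $u\in\RR^{\mathcal I}$ vanishes at some point. Then translation by $tu$ multiplies each $\Delta_J$ by $\exp(tw_J)$, for some number $w_J$. Each three-term Pl\"ucker relation expresses one positive product of minors as a sum of two others, so all three products must grow at the same rate. That is,
\[
w_{L\cup\{i,r\}}+w_{L\cup\{j,s\}}=w_{L\cup\{i,s\}}+w_{L\cup\{j,r\}}
\]
for every $(d-2)$-set $L$ and distinct $i,j,r,s\notin L$.

It follows that $t_{ij}:=w_{K\cup\{i\}}-w_{K\cup\{j\}}$ does not depend on the $(d-1)$-set $K$ avoiding $i$ and $j$. Choosing $K$ to avoid a third index $r$ gives $t_{ij}+t_{jr}=t_{ir}$. Hence $w_J=\sum_{j\in J}t_j$ for suitable numbers $t_j$. This says that $u\in E_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $p$ be the regular polygon and $o\in C$ its class. We have
\[
T_oC\otimes\CC=T_pX/\mathfrak{pgl}(V).
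\]
The diagonal matrix $R=\operatorname{diag}(\zeta)_{\zeta\in S}$ takes $p_i$ to $p_{i+1}$. The shift acts on this quotient through the automorphism $(q_i)\mapsto(R^{-1}q_{i+1})$ of $X$, which has order $n$ and permutes the summands of $T_pX$ cyclically. Its invariants in $T_pX$ therefore have dimension $k$. Its invariants in $\mathfrak{pgl}(V)$ also have dimension $k$, since $R$ has distinct eigenvalues. So the shift fixes no nonzero vector or covector at $o$, and $d\Psi$ vanishes there. By Lemma~\ref{lem:hessian}, $\Psi$ is proper and bounded below, and $o$ is its only critical point.

The fixed locus $C^\sigma$ is a closed submanifold containing $o$. At a critical point of $\Psi|_{C^\sigma}$, the covector $d\Psi$ is $\sigma$-invariant and vanishes on all $\sigma$-invariant vectors. By averaging, it is zero. So $o$ is the only critical point of $\Psi|_{C^\sigma}$, and it is a nondegenerate minimum. Each component of $C^\sigma$ contains a minimum of this proper function, so $C^\sigma$ is connected. The Morse lemma and the gradient flow now identify $C^\sigma$ with a Euclidean space.

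It remains to compute $\dim(T_oC)^\sigma$. Let $b$ be the form of the regular polygon. On $T_oC\otimes\CC$, the map $\sigma$ is induced by $\theta_{b,m}$. For $g\in\mathrm{GL}(V)$ we have $\theta(gp)=g^\#\theta(p)$, where $b(g^\#x,gy)=b(x,y)$. So the invariants of $\theta$ in $\mathfrak{pgl}(V)\cong\mathfrak{sl}(V)$ form the Lie algebra of $O(b)$. Taking invariants of a finite group is exact, and~\eqref{eq:dimXb} gives
\[
\dim C^\sigma=\dim_pX_b-\dim O(b)=D(a^\circ).
\]
This is the right side of~\eqref{eq:main}.
\end{proof}

\section{Future directions}\label{sec:future}

\subsection{Counting components}
Theorem~\ref{thm:strata} gives the dimension of every component of $\M_{m,n,k}$, but not the number of components. We do not know when a nonempty stratum $\M(a)$ is connected. We have also not extended Theorem~\ref{thm:exist} to $\gcd(n,k+1)>1$, where the polygons of Lemma~\ref{lem:homogeneous} can fail to be rigid.

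\subsection{Explicit coordinates}
The diffeomorphism in Theorem~\ref{thm:convex} comes from a gradient flow. It would be useful to have a subtraction-free rational parametrization of the convex self-dual polygons. One might obtain it by folding the cluster structure of the Grassmannian along the twist, in the way that Fraser~\cite{Fraser} treats the cyclic shift.

\end{document}
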